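\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Tor}{\mathbf{T}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\la}{\lambda}

\begin{document}
\title[Pruned trees for the Burgers equation]{A short proof of the global
representation of solutions to the Burgers equation by pruned branching trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bl\"omker, Romito and Tribe represent the solution of the forced periodic
Burgers equation, for all times and data of any size, as a limit of
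expectations over pruned branching trees. An elementary proof of their theorem
is given, under weaker hypotheses. After the maximum principle, one integration
by parts shows that the approximations contract on the whole time interval.

An example shows that the theorem depends on which of the two offspring has
its label lowered by the pruning.
\end{abstract}
\maketitle

\section{Introduction}
The subject of this note is a stochastic representation for the equation
\begin{equation}\label{burgers}
\partial_t u=\partial_x^2u-u\,\partial_xu+f
\end{equation}
on the torus $\Tor=\R/2\pi\Z$, with real initial condition $u(0)$ and real
forcing $f$.

Le Jan and Sznitman \cite{LJS}, working with the Navier--Stokes equations,
expressed each weighted Fourier mode of a solution as the mean of a product
taken over a random tree (see Bhattacharya et al.\ \cite{BCDG} and Dascaliuc,
Pham and Thomann \cite{DPT} for later developments). For large data the product
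can cease to be integrable while the solution remains smooth. Bl\"omker, Romito
and Tribe \cite{BRT} overcame this by an asymmetric pruning. The root receives
a label $n$, one offspring at each branching inherits the label of its parent,
and the other receives that label minus one. Their main result
\cite[Theorem 5.3]{BRT} is that for \eqref{burgers} the pruned expectations
converge, as $n\to\infty$, to a global solution. (Our numbering and comments
refer to the arXiv version of that paper.)

The pruned expectations are the weighted Fourier modes of the iterates
\begin{equation}\label{scheme}
\partial_tu^{(n)}=\partial_x^2u^{(n)}-u^{(n-1)}\partial_xu^{(n)}+f,
\qquad u^{(n)}(0)=u(0),
\end{equation}
and the maximum principle bounds these uniformly in $n$. The earlier arguments
known to us go on to bound their derivatives uniformly in $n$. In \cite{BRT}
there are estimates in $L^\infty_tH^1_x$, $L^2_tH^2_x$ and $H^1_tL^2_x$,
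followed by a compactness theorem and the uniqueness theorem for weak solutions.
That route also needs $u^{(n)}$ and $u^{(n-1)}$ to have the same limit along the
chosen subsequence, a point which is not addressed there. Unterberger \cite{Unt}
proves global convergence of this iteration in every dimension, for smoother
data, by estimating successive differences with gradient bounds obtained from
Schauder theory. For the classical energy method with smooth data, see Kreiss
and Lorenz \cite[Chapter 4]{KL}.

Our main aim is to show that this stage can be omitted. In the $L^2$ identity
for $u^{(n+1)}-u^{(n)}$, an integration by parts puts every derivative on a
difference of iterates, and the only coefficient left is the bounded function
$u^{(n)}$. The differences then decrease geometrically on any interval $[0,T]$.
No higher order uniform estimate, compactness, or existence or uniqueness theory
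is used. The construction of the iterates is shortened too, since a single
$\ell^1$ estimate gives both the integrability of the pruned products and all
the regularity that we need.

The individual devices are not new. The tree, the pruning and the use of the
maximum principle come from \cite{BRT}. The $\ell^1$ estimate is of the kind
used by Lei and Lin \cite{LL}, exponential weights in time go back to Bielecki
\cite{Bie}, and moving a derivative off a bounded factor is familiar from
weak--strong uniqueness proofs, as in Serrin \cite{Ser}.

Section \ref{s:setting} contains the definitions, and the proof occupies
Sections \ref{s:rep} and \ref{s:conv}. Section \ref{s:other}, which the proof
does not use, settles a discrepancy of conventions in \cite{BRT}: it shows that
the offspring must be ordered so as to produce \eqref{scheme}, because with the
other order the statement is false.

\section{Setting and notation}\label{s:setting}
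\subsection{The system of ODEs}
Write $u(t,x)=\sum_{k\in\Z}u_k(t)\e^{\im kx}$, and similarly for $f$. A global
solution of the Fourier-transformed Burgers equation is a family of functions
satisfying, for all $k\in\Z$ and $t\ge0$,
\begin{equation}\label{fourier}
u_k(t)=u_k(0)+\int_0^t\Big[-k^2u_k-\im\sum_{l+m=k}m\,u_lu_m+f_k\Big]ds,
\end{equation}
with the sum and integral absolutely convergent. By variation of constants this
is equivalent to the mild formulation of \cite{BRT}. Our only assumption on the
real, measurable data is that
\begin{equation}\label{data}
\sum_k|u_k(0)|+\int_0^T\sum_k|f_k(t)|\,dt<\infty\qquad\text{for all }T>0.
\end{equation}

Fix $\alpha>1$ and let $w_k=1\vee|k|^\alpha$. In \cite[Theorem 5.3]{BRT} both
$w_ku_k(0)$ and $w_kf_k(t)$ are assumed bounded, locally uniformly in $t$. This
implies \eqref{data}, since $\sum w_k^{-1}<\infty$. We shall not need the further
hypothesis $u(0)\in H^1$ made there.

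\subsection{The branching tree}
Choose $\la_0>0$ and let $\la_k=k^2$ for $k\ne0$. Given $C_f>1$ and $C_b>0$, put
$$
p_k=C_f^{-1}\mathbf 1_{\{k=0\}},\qquad
q_{k,l,m}=\frac{|m|\,w_k}{C_b\la_kw_lw_m}\quad(l+m=k),
$$
and let $q_k=\sum_{l+m=k}q_{k,l,m}$ and $d_k=1-p_k-q_k$. If $l+m=k$ and $m\neq0$,
then $r=|l|\vee|m|$ is at least $(1\vee|k|)/2$, and
$|m|/(w_lw_m)\le r^{1-\alpha}(w_l^{-1}+w_m^{-1})$. Hence
$q_k\le C(\alpha)(1\vee|k|)/(C_b\la_k)$, which tends to zero as $|k|\to\infty$.
We take any $C_b$ for which all the $d_k$ are positive.

A particle at $k$ lives for an exponential time of rate $\la_k$. It then
\emph{dies} with probability $d_k$, \emph{flips} into one new particle at $k$
with probability $p_k$, or \emph{branches} into a first offspring at $l$ and a
second at $m$ with probability $q_{k,l,m}$. New particles follow the same rules
independently. We write $\E_k$ for expectation when the root is at $k$.

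The number $N_t$ of particles born in $[0,t]$, root included, is almost surely
finite. Indeed $p_k+2q_k\to0$, so for large $\theta$ we have
$\rho=\sup_k(p_k+2q_k)\la_k/(\la_k+\theta)<1$. The sum of $\e^{-\theta s}$ over
the birth times $s$ in generation $j$ has mean at most $\rho^j$, and so
$\E_kN_t\le\e^{\theta t}/(1-\rho)$.

\subsection{The pruned evaluation}
Let $\T$ be a tree whose root is at $k$ and has lifetime $\tau$. Denote by $\T_0$
the subtree following a flip of the root, and by $\T_1,\T_2$ the subtrees rooted
at $l,m$ following a branching. Set $\gamma_k=w_kf_k/(\la_kd_k)$. Define
$R_{0,t}(\T)=w_ku_k(0)\mathbf 1_{\{\tau\ge t\}}$, and for $n\ge1$ let
$R_{n,t}(\T)$ be
\begin{equation}\label{eval}
\begin{cases}
w_ku_k(0)&\tau\ge t,\\
\gamma_k(t-\tau)&\tau<t,\text{ death},\\
C_f\,R_{n,t-\tau}(\T_0)&\tau<t,\text{ flip},\\
-\im\,C_b\sgn(m)\,R_{n-1,t-\tau}(\T_1)\,R_{n,t-\tau}(\T_2)&\tau<t,\text{ branch}.
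\end{cases}
\end{equation}
The recursion terminates because $N_t<\infty$.

\begin{remark}\label{r:order}
In \eqref{eval} the label $n$ stays with the offspring at $m$, which carries the
derivative. This is the pruning analysed in the proof of
\cite[Theorem 5.3]{BRT}, where the nonlinear term is
$u^{(n-1)}\partial_xu^{(n)}$. To obtain it from the general formula
\cite[(5.1)]{BRT}, the two offspring in \cite[Section 2.2]{BRT} have to be listed
in the opposite order. Without this exchange one gets
$u^{(n)}\partial_xu^{(n-1)}$, and the expectations can diverge
(Proposition \ref{p:other}).
\end{remark}

\section{The representation of the iterates}\label{s:rep}
Fix $T>0$, and let $M>0$ be an upper bound for the quantity in \eqref{data}.

\subsection{Integrability}
Put $a^{(n)}_k(t)=w_k^{-1}\E_k|R_{n,t}|$. The next bound is allowed to depend on
$n$ in any way.

\begin{lemma}\label{l:int}
For every $n\ge0$,
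$$
\sup_{t\le T}\sum_ka_k^{(n)}(t)+\int_0^T\sum_k\la_ka_k^{(n)}(t)\,dt<\infty.
$$
\end{lemma}
\begin{proof}
The case $n=0$ is clear from $a_k^{(0)}(t)=\e^{-\la_kt}|u_k(0)|$. Let $n\ge1$ and
suppose that $\beta=\sup_{t\le T}\sum_ka_k^{(n-1)}(t)$ is finite. The functions
$c^j_k(t)=w_k^{-1}\E_k[\,|R_{n,t}|\mathbf 1_{\{N_t\le j\}}]$ vanish for $j=0$ and
increase to $a_k^{(n)}(t)$. Conditioning on the first event gives
\begin{equation}\label{trunc}
c_k^{j+1}(t)\le\e^{-\la_kt}|u_k(0)|+\int_0^t\e^{-\la_k(t-s)}g_k^j(s)\,ds,
\end{equation}
where
$$
g_k^j=(\la_k-k^2)c_k^j+\sum_{l+m=k}|m|\,a_l^{(n-1)}c_m^j+|f_k|.
$$
With $\mu=\beta^2+2\la_0$ we have $\la_0+\beta|m|\le\frac12(\la_m+\mu)$, so
$$
\sum_kg_k^j\le\frac12\sum_k(\la_k+\mu)c_k^j+\sum_k|f_k|.
$$
Let $S_j=\sum_k(\la_k+\mu)\int_0^T\e^{-\mu t}c_k^j(t)\,dt$. Multiply
\eqref{trunc} by $(\la_k+\mu)\e^{-\mu t}$, integrate over $[0,T]$ and sum over
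$k$. The result is $S_{j+1}\le M+\frac12S_j$, and hence $S_j\le2M$ for all $j$.
Summing \eqref{trunc} itself now gives $\sum_kc_k^{j+1}(t)\le M+\e^{\mu T}M$.
Let $j\to\infty$ in these two bounds.
\end{proof}

We may therefore define $u_k^{(n)}(t)=w_k^{-1}\E_k[R_{n,t}]$ and repeat the
conditioning without absolute values. For $n\ge1$ this gives the variation of
constants form, with rate $\la_k$, of the equation
\begin{equation}\label{fscheme}
u_k^{(n)}(t)=u_k(0)+\int_0^t\Big[-k^2u_k^{(n)}
-\im\sum_{l+m=k}m\,u_l^{(n-1)}u_m^{(n)}+f_k\Big]ds.
\end{equation}
For $n=0$ we have $u^{(0)}_k(t)=\e^{-\la_kt}u_k(0)$. Reflecting all positions in
the tree conjugates $R_{n,t}$, so the function
$u^{(n)}(t,x)=\sum_ku_k^{(n)}(t)\e^{\im kx}$ is real.

By Lemma \ref{l:int} and \eqref{fscheme},
$$
\int_0^T\sum_k\big(k^2|u_k^{(n)}|+|\dot u_k^{(n)}|\big)\,dt<\infty.
$$
Thus $u^{(n)}\in L^1(0,T;C^2(\Tor))$, and $t\mapsto u^{(n)}(t)$ is the primitive
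of an integrable $C(\Tor)$-valued function. In particular it is absolutely
continuous and almost everywhere differentiable in the supremum norm. For $n\ge1$
and almost every $t$, equation \eqref{scheme} holds at every $x$.

\subsection{The maximum principle}
\begin{lemma}\label{l:max}
For every $n\ge0$ we have $|u^{(n)}|\le M$ on $[0,T]\times\Tor$.
\end{lemma}
\begin{proof}
For $n=0$, sum the Fourier series. For $n\ge1$ consider the absolutely continuous
function $h(t)=\max_xu^{(n)}(t,x)$. If the maximum at time $t$ is attained at
$x_t$, then $s\mapsto h(s)-u^{(n)}(s,x_t)$ has a minimum at $s=t$. So for almost
every $t$,
$$
h'(t)=(\partial_tu^{(n)})(t,x_t)\le f(t,x_t)\le\sum_k|f_k(t)|,
$$
by \eqref{scheme}, since $\partial_xu^{(n)}=0$ and $\partial_x^2u^{(n)}\le0$ at
$(t,x_t)$. Hence $h\le M$. The minimum is treated in the same way.
\end{proof}

\section{Global convergence of the pruned approximation}\label{s:conv}
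\begin{theorem}\label{t:main}
Assume \eqref{data}. Then the limit
$$
\chi_k(t)=\lim_{n\to\infty}\E_k[R_{n,t}]
$$
exists for all $k\in\Z$ and $t\ge0$, locally uniformly in $t$, and
$u_k=w_k^{-1}\chi_k$ is a global solution of the Fourier-transformed Burgers
equation \eqref{fourier}.
\end{theorem}
\begin{proof}
Take $T$ and $M$ as above, let $\nu=5M$, and give $L^2(0,T;H^1(\Tor))$ the
equivalent norm
$$
\|v\|_*^2=\int_0^T\!\!\int_\Tor\e^{-2\nu^2t}
\big(\nu^2v^2+(\partial_xv)^2\big)\,dx\,dt.
$$
Each $u^{(n)}$ lies in this space, because
$\int(\partial_xu^{(n)})^2dx=-\int u^{(n)}\partial_x^2u^{(n)}dx$ is integrable in
time.

For $n\ge1$ put $v=u^{(n+1)}-u^{(n)}$ and $z=u^{(n)}-u^{(n-1)}$. By
\eqref{scheme},
$$
\partial_tv-\partial_x^2v=-u^{(n)}\partial_xv-z\,\partial_xu^{(n)},\qquad v(0)=0.
$$
Multiply by $v$, integrate over $\Tor$, and integrate the last term by parts:
$$
\frac12\frac d{dt}\int_\Tor v^2\,dx+\int_\Tor(\partial_xv)^2\,dx
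=\int_\Tor u^{(n)}\big(-v\,\partial_xv+v\,\partial_xz+z\,\partial_xv\big)\,dx.
$$
Now multiply by $\e^{-2\nu^2t}$ and integrate over $[0,T]$. The left side becomes
$\|v\|_*^2+\frac12\e^{-2\nu^2T}\int v(T)^2dx$. On the right we use
$|u^{(n)}|\le M$ and apply the Cauchy--Schwarz inequality to each of the three
products. This gives
$$
\|v\|_*^2\le\frac M\nu\big(\|v\|_*^2+2\|v\|_*\|z\|_*\big),
$$
and since $M/\nu=1/5$,
$$
\|u^{(n+1)}-u^{(n)}\|_*\le\tfrac12\|u^{(n)}-u^{(n-1)}\|_*.
$$

Hence $u^{(n)}$ converges in $L^2(0,T;H^1(\Tor))$ to some $u$, and consequently
$u^{(n-1)}\partial_xu^{(n)}\to u\,\partial_xu$ in $L^1((0,T)\times\Tor)$. Taking
Fourier coefficients, we see that the integrand in \eqref{fscheme} converges in
$L^1(0,T)$ to the integrand in \eqref{fourier}. So $u_k^{(n)}$ converges
uniformly on $[0,T]$ to a continuous version of $u_k$, which satisfies
\eqref{fourier} for every $t\le T$. Absolute convergence in \eqref{fourier}
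follows from $\sum_{l+m=k}|m\,u_lu_m|\le\|u\|_{L^2}\|\partial_xu\|_{L^2}$. As $T$
was arbitrary, the proof is complete.
\end{proof}

\section{An example with the opposite pruning}\label{s:other}
We finish by justifying Remark \ref{r:order}. Let $\hat R_{n,t}$ be defined like
$R_{n,t}$, with the labels $n-1$ and $n$ exchanged in the last line of
\eqref{eval}.

\begin{proposition}\label{p:other}
Let $u(0)=-\sin x$ and $f=-A\sin x$. If $A$ is large enough, then
$|\E_1[\hat R_{n,1}]|\to\infty$ as $n\to\infty$.
\end{proposition}
\begin{proof}
We work on $0\le t\le1$, and $c,C$ denote positive absolute constants.

\emph{The iterates.} Lemma \ref{l:int} holds for $\hat R$ as well. Indeed, in its
proof one now has $\sum_kg_k^j\le b\sum_kc_k^j+\sum_k|f_k|$, where
$b=\la_0+\sum_m|m|a_m^{(n-1)}$ is integrable. So \eqref{trunc} gives first
$\sum_kc_k^j(t)\le M\exp\int_0^tb$, and then a bound on $\int\sum_k\la_kc_k^j$
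independent of $j$. As in Section \ref{s:rep}, the functions
$y_n=-\sum_kw_k^{-1}\E_k[\hat R_{n,t}]\e^{\im kx}$ satisfy $y_0=\e^{-t}\sin x$ and
\begin{equation}\label{other}
\partial_ty_n=\partial_x^2y_n+y_n\,\partial_xy_{n-1}+A\sin x,\qquad y_n(0)=\sin x.
\end{equation}
By induction these linear equations have smooth coefficients, and their unique
solutions are smooth and odd in $x$. In particular they vanish at $0$ and $\pi$.

Let $K_0=\sqrt A$ and $K_n=\exp(2K_{n-1})$. For a given $n\ge1$ we write
$K=K_{n-1}$, so that $A\le K^2$. We claim that $|\partial_xy_n|\le K_n$, which is
clear for $n=0$. If $|\partial_xy_{n-1}|\le K$, the maximum principle gives
$|y_n|\le(1+A)\e^K$. Duhamel's formula and the bound
$\|\partial_x\e^{t\partial_x^2}\|_{L^\infty\to L^\infty}\le Ct^{-1/2}$ then give
$|\partial_xy_n|\le CK^3\e^K\le K_n$ for large $A$. Comparison on $(0,\pi)$ now
shows that
\begin{equation}\label{lower}
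y_n\ge\e^{-(1+K)t}\sin x,\qquad y_1\ge\tfrac12A(1-\e^{-2t})\sin x,
\end{equation}
where the second bound uses $|\partial_xy_0|\le1$.

\emph{Growth in one step.} Fix $n\ge1$ and $t$, and set
$$
Y(x)=\int_0^ty_n(s,x)\,ds,\qquad L=L_n(t)=\int_0^\pi(\pi-x)Y(x)\,dx.
$$
Integrating \eqref{other} in time gives $-Y''\le2K^2+KY$ on $(0,\pi)$. The
Dirichlet Green function of this interval satisfies
$0\le G(x,x')\le x(\pi-x')/\pi$, so
\begin{equation}\label{edge}
Y(x)\le Cx\,(K^2+KL).
\end{equation}
Let $\phi(x)=(\pi-x)\min\{1,x/\varepsilon\}$, with $0<\varepsilon\le1$. Multiply
the equation for $y_{n+1}$ by $\phi^2/y_{n+1}$, discard the forcing, and integrate
by parts over $(0,\pi)$. The boundary terms vanish by \eqref{lower}, and
completing a square gives
$$
\frac d{dt}\int_0^\pi\phi^2\log y_{n+1}\,dx
\ge-\int_0^\pi(\phi')^2\,dx-\int_0^\pi(\phi^2)'\,y_n\,dx.
$$
Here $\int(\phi')^2\le C/\varepsilon$ and
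$-(\phi^2)'\ge2(\pi-x)-C\varepsilon^{-1}\mathbf 1_{(0,\varepsilon)}$, while the
initial value $\int\phi^2\log\sin x$ is at least $-C$. Integrating in time and
using \eqref{edge}, we obtain
\begin{equation}\label{growth}
\int_0^\pi\phi^2\log y_{n+1}(t)\,dx
\ge2L-\frac C\varepsilon-C\varepsilon(K^2+KL).
\end{equation}
Choose $\varepsilon=c/K$, with $c$ so small that the right side is at least $L-CK$.

\emph{Induction.} Let $t_n=1-2^{-n}$. We show that $L_n(t_n)\ge K_{n-1}^{3/2}$
for all $n\ge1$, provided $A$ is large. For $n=1$, \eqref{lower} gives
$L_1(\frac12)\ge cK_0^2$. Suppose that the claim holds for $n$. Since $L_n$ is
increasing and $c\le\int\phi^2\le C$, Jensen's inequality and \eqref{growth} give,
for $t_n\le t\le1$,
\begin{equation}\label{jensen}
\int_0^\pi\phi^2y_{n+1}(t)\,dx\ge c\exp(cK^{3/2})\ge\e^{4K}=K_n^2.
\end{equation}
As $\phi^2\le\pi(\pi-x)$, it follows that
$L_{n+1}(t_{n+1})\ge2^{-n-1}K_n^2/\pi\ge K_n^{3/2}$, which closes the induction.

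Finally $\phi^2\le CK\sin x$, so \eqref{jensen} at $t=1$ yields
$$
|\E_1[\hat R_{n+1,1}]|=\frac1\pi\int_0^\pi y_{n+1}(1,x)\sin x\,dx
\ge\frac{cK_n^2}{K_{n-1}},
$$
and this tends to infinity.
\end{proof}

\end{document}
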